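\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath,mathrsfs}
\usepackage{fullpage}

\newcommand{\BC}{\mathbb{C}}\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\msi}{\mathscr{I}}
\newcommand{\ff}{\mathfrak{f}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fR}{\mathfrak{R}}\newcommand{\ee}{\mathbf{e}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Non-vanishing theorems for twists of canonical Hecke characters of arbitrary discriminant}
\author{Claude}
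\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any imaginary quadratic field of discriminant $-D<-4$, and let $R$ be any square free product of primes which are $\equiv 1 \bmod 4$ and inert in $K$. We show that the twist by $R$ of a canonical Hecke character of $K$ has non-zero central $L$-value if and only if its root number is $+1$. Coates--Li and Kezuka--Li proved this when $D$ is a prime $\equiv 7\bmod 8$. For each $K$ we obtain the same result in infinitely many higher weights, and we show that its analogue for the central derivative is false. The proof writes an average of $L$-values as a sum of squares of absolute values of theta values, which are then studied $2$-adically.
\end{abstract}
\maketitle

\section{Introduction}

Let $K\subset\BC$ be an imaginary quadratic field of discriminant $-D$, where $D>4$. We denote its ring of integers by $\CO_K$, its class number by $h$, its Hilbert class field by $H$, and its quadratic Dirichlet character by $\kappa$. Fix a prime $\fp$ of $K$ above $2$, and put
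$$
\ff=\sqrt{-D}\,\CO_K\quad (D \text{ odd}),\qquad \ff=\sqrt{-D}\,\fp\quad (4\,\|\,D),\qquad \ff=2\sqrt{-D}\,\CO_K\quad (8\mid D).
$$
Let $\CE$ be the set of characters of $(\CO_K/\ff)^\times$ which agree with $\kappa$ on rational integers, and which are quadratic if $8\mid D$. For $n\geq1$, let $\Psi_n$ be the set of Hecke characters $\psi$ modulo $\ff$ such that, for some $\epsilon\in\CE$,
$$
\psi(\alpha\CO_K)=\epsilon(\alpha)\alpha^{2n-1}\qquad\text{for all $\alpha$ prime to $\ff$.}
$$
The elements of $\Psi_1$ are the canonical characters of Rohrlich when $D$ is odd or divisible by $8$, and the substitutes for them found by Yang \cite{Y3} when $4\,\|\,D$. We call them canonical in all cases. Let $\fR$ consist of $1$ and of all products of distinct primes $r\equiv 1\bmod 4$ which are inert in $K$. For $R\in\fR$, write $\chi_R$ for the Jacobi symbol modulo $R$, and $\psi_R=\psi\cdot(\chi_R\circ N_{K/\BQ})$. The series $L(\psi_R,s)$ has a functional equation with centre $s=n$ and root number $W(\psi_R)=\pm1$. Our main result is as follows.

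\begin{thm}\label{main}
For every $K$, every $\phi\in\Psi_1$ and every $R\in\fR$, we have $L(\phi_R,1)\neq0$ if and only if $W(\phi_R)=+1$.
\end{thm}

\noindent Suppose that $D$ is odd or divisible by $8$. Then $\phi\circ N_{H/K}$ is the character of an elliptic curve $A/H$ with complex multiplication by $\CO_K$, which for prime $D$ can be taken to be the Gross curve \cite{Gr}. Its twist $A^{(R)}$ by $H(\sqrt R)/H$ has $L$-series $\prod_\xi L(\phi_R\xi,s)^2$, where $\xi$ runs over the ideal class characters, and $W(\phi_R\xi)=W(\phi)$ by Lemma \ref{root}. That lemma also shows that $W(\phi)=+1$ for all $\phi$ when $D\equiv7\bmod 8$, and for half of them when $8\mid D$.

\begin{cor}\label{curves}
Assume that $D\equiv 7\bmod 8$, or that $8\mid D$ and $W(\phi)=+1$. Then $L(A^{(R)}/H,1)\neq0$ for every $R\in\fR$.
\end{cor}

\noindent The torsion points of these curves generate abelian extensions of $K$. Hence the main theorem of Burungale and Flach \cite{BF} applies: $A^{(R)}(H)$ and the Tate--Shafarevich group of $A^{(R)}/H$ are finite, and the full Birch--Swinnerton-Dyer formula holds.

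Corollary \ref{curves} was proved for $D=7$ by Coates, Li, Tian and Zhai \cite{CLTZ}, for primes $D\equiv7\bmod 16$ by Coates and Li \cite{CL}, and for primes $D\equiv 7\bmod 8$ by Kezuka and Li \cite{KeL}. These authors also find the exact valuation of the $L$-value at a prime above $2$, which we do not. Their arguments need $h$ to be odd, and they need a degree one prime above $2$ in the field of values of $\phi$. Both fail already for $D=15$. For general $D$, the case $R=1$ of Theorem \ref{main} is due to Rohrlich \cite{Ro}, Montgomery and Rohrlich \cite{MR}, and Yang \cite{Y3}, and twists which are small compared with $D$ are treated in \cite{RVY} and \cite{Y2}. In Theorem \ref{main} there is no relation between the sizes of $R$ and $D$.

The method also works in higher weight. When $2\CO_K=\fp\fp^*$ splits, let $u$ generate the smallest principal positive power of $\fp^*$, and put $e_K=\ord_\fp(u^2-1)$. Define
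$$
d_K=1\ \ (8\mid D),\qquad d_K=2\ \ (4\,\|\,D),\qquad d_K=3\ \ (D\equiv3\bmod 8),\qquad d_K=2^{\max(0,\,e_K-4)}\ \ (D\equiv7\bmod 8).
$$

\begin{thm}\label{higher}
Assume that $d_K$ divides $\lfloor (n-1)/2\rfloor$, and that $2n-1$ is prime to $h$. Then, for every $\psi\in\Psi_n$ and every $R\in\fR$, we have $L(\psi_R,n)\neq0$ if and only if $W(\psi_R)=+1$.
\end{thm}

\noindent For the primes $D\equiv7\bmod 16$ considered in \cite{CL}, we have $d_K=1$ (Lemma \ref{dK}). Thus, for these primes, for $2n-1$ prime to $h$, and for all $R\in\fR$, the value $L(\phi_R^{2n-1},n)$ is non-zero exactly when $n$ is odd. For earlier work in higher weight, see \cite{RVZ}, \cite{BD} and \cite{KMY}. The last two of these need $D$ to be large in terms of $n$. We have not settled the values of $n$ which Theorem \ref{higher} leaves out. On the other hand, the examples at the end of the paper show that neither condition on the primes dividing $R$ can be dropped from Theorem \ref{main}. They also show that the theorem of Miller and Yang \cite{MY}, that $L'(\phi,1)\neq0$ when $W(\phi)=-1$, does not extend to the family $\fR$.

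We use neither descent nor induction on the number of prime factors of $R$. Following Rohrlich, we reduce by Galois conjugation to the average of the central values over $\Psi_n$. We write this average as a positive combination of squares of absolute values of theta values. Formulae of this kind originate with Rodriguez Villegas \cite{RV} and Rodriguez Villegas and Zagier \cite{RVZ}. Eigenfunctions of the Weil representation were brought in to handle twists by Yang \cite{Y1} and in \cite{RVY}. We derive the version we need directly. The new point is that, for $R\in\fR$, the relevant eigenfunction is even, is integral at $2$, and takes a unit value at $0$. One term of the theta value then dominates all the others $2$-adically. Positivity rules out cancellation between ideal classes, so the parity of $h$ plays no part.

\section{Preliminaries}

Throughout, $R$ is a fixed element of $\fR$, and $\ee(x)=\exp(2\pi ix)$. We put
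$$
\omega=(DR+\sqrt{-D})/2,\quad \nu(y)=1\quad(D\text{ odd});\qquad \omega=\sqrt{-D}/2,\quad \nu(y)=\cos(\pi y/2)\quad(D\text{ even}).
$$
Thus $\CO_K=\BZ+\BZ\omega$. Characters are extended by zero to non-invertible residue classes.

\begin{lem}\label{eps}
The set $\CE$ has one element if $D$ is odd, and two if $D$ is even. Its elements have conductor $\ff$ and order dividing $4$. The average of $\epsilon(x+y\omega)$ over $\epsilon\in\CE$ is $\kappa(x)\nu(y)$.
\end{lem}

\begin{proof}
For odd $D$ we have $\CO_K/\ff=\BZ/D\BZ$ and $\omega\in\ff$, and there is nothing more to prove. Let $D=4D'$. Since $\kappa$ has conductor $D$, we have $\kappa(x+2D')=-\kappa(x)$. As $2D'\in\ff\fp^{-1}$, every extension of $\kappa$ to $(\CO_K/\ff)^\times$ is primitive.

If $D'$ is odd, then $\ff=D\BZ+(2\omega-2D')\BZ$, and $(\BZ/D\BZ)^\times$ has index $2$ in $(\CO_K/\ff)^\times$. The average of the two extensions of $\kappa$ is $\kappa$ on this subgroup and $0$ elsewhere. Now $x+y\omega$ is congruent to a rational integer modulo $\ff$ only when $y$ is even, and then it is congruent to $x+yD'$. This gives the formula.

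If $D'$ is even, then $\ff=D\BZ+4\omega\BZ$, and the quotient by $(\BZ/D\BZ)^\times$ is cyclic of order $4$, generated by $1+\omega$. We have $(1+\omega)^2=1-D'+2\omega$ and $(1+\omega)^4\equiv(1-D')^2\bmod\ff$. Also $\kappa(1+D')=1$, because $1+D'$ is a norm, and so $\kappa(1-D')=-1$. Hence $\CE$ has one element for each choice of the sign $\epsilon(1+\omega)$, and it is given by
\begin{equation}\label{eps8}
\epsilon(x+y\omega)=(-1)^{y/2}\kappa(x)\quad(y\text{ even}),\qquad \epsilon(x+y\omega)=\epsilon(1+\omega)\kappa(x)\quad(y\text{ odd}).
\end{equation}
The formula follows in this case too.
\end{proof}

\noindent Since $\CO_K^\times=\{\pm1\}$ and $\epsilon(-1)=-1$, each $\epsilon\in\CE$ belongs to exactly $h$ elements of $\Psi_n$.

\begin{lem}\label{root}
Let $\psi\in\Psi_n$. Then $W(\psi_R)=(-1)^{n-1}\kappa(2)$ if $D$ is odd, and $W(\psi_R)=(-1)^{n-1}\epsilon(1+\omega)$ if $8\mid D$. For every even $D$, exactly $h$ elements of $\Psi_n$ satisfy $W(\psi_R)=+1$.
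\end{lem}

\begin{proof}
The newform attached to $\psi$ has trivial character and level $DN\ff$, so $W(\psi_R)=\chi_R(-DN\ff)W(\psi)$. If $D$ is odd or $8\mid D$, then $\ff\sqrt{-D}=M\CO_K$ with $M=D$ or $M=2D$ respectively, and the level is $M^2$. Hecke's formula for the root number then gives
$$
W(\psi_R)=W(\psi)=i^{1-2n}(N\ff)^{-1/2}\sum_{\alpha\bmod\ff}\epsilon(\alpha)\ee(\Tr(\alpha)/M).
$$
The sum is $\kappa(2)i\sqrt D$ in the first case, and $2\epsilon(1+\omega)i\sqrt D$ in the second, by \eqref{eps8}. If $4\,\|\,D$, multiplying $\psi$ by an ideal class character $\xi$ multiplies $W(\psi)$ by $\xi(\ff\sqrt{-D})=\xi(\fp)$, and the class of $\fp$ has order $2$.
\end{proof}

We now define
$$
S_n=\frac1{\#\Psi_n}\sum_{\psi\in\Psi_n}L(\psi_R,n).
$$

\begin{lem}\label{galois}
Assume that $2n-1$ is prime to $h$, and that $S_n\neq0$. Then $L(\psi_R,n)\neq0$ for every $\psi\in\Psi_n$ with $W(\psi_R)=+1$.
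\end{lem}

\begin{proof}
The values of any $\phi\in\Psi_1$ generate an extension of $K$ of degree divisible by $h$ \cite[Theorem 3.1]{Y3}. The map $\phi\mapsto\phi^{2n-1}$ is a Galois equivariant bijection from $\Psi_1$ to $\Psi_n$, because raising to the power $2n-1$ permutes both $\CE$ and the ideal class characters. Thus each $\psi\in\Psi_n$ has at least $h$ conjugates over $K$, all lying in $\Psi_n$. By Shimura \cite[Theorem 1]{Sh}, the non-vanishing of a central value of a newform is preserved by Galois conjugation. Hence $L(\psi_R,n)\neq0$ for at least $h$ characters $\psi$. These all have $W(\psi_R)=+1$, and by Lemma \ref{root} there are at most $h$ characters with this property.
\end{proof}

From now on we write
$$
n-1=2m+\iota,\qquad \iota\in\{0,1\},
$$
and we assume that $\iota=0$ if $D\equiv7\bmod8$, and that $\iota=1$ if $D\equiv3\bmod 8$. In the excluded cases all the root numbers are $-1$, and both theorems are trivial. It remains to prove that $S_n\neq0$ when $d_K\mid m$.

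\section{A formula for the average of the central values}

For the primes $r\mid R$, let $\ee_r$ be the additive characters of $\BF_r$ such that $\ee(x/R)=\prod_r\ee_r(x)$. We write $[\,\cdot\,]$ for $1$ or $0$ according as the enclosed condition holds or not. For $N\in\BZ$, put
$$
\sigma_r(N)=\sum_{x\in\BF_r}\chi_r\Big(x^2+\frac1{4D}\Big)\ee_r(xN),\qquad w(N)=\prod_{r\mid R}\big(r[r\mid N]-\sigma_r(N)\big).
$$
As $\sigma_r(0)=-1$, we have $w(0)=\prod_r(r+1)>0$. Let $\mu(N)=(-1)^N$ if $D$ is odd, and $\mu(N)=\nu(N)$ if $D$ is even. Put $\beta=\pi/(R\sqrt D)$, and let $L_j(x)=\sum_{k}\binom jk(-x)^k/k!$ be the Laguerre polynomial. By a form we mean a positive definite integral form $Q(k,l)=ak^2+bkl+cl^2$ of discriminant $-D$, and $\sum_Q$ denotes a sum over representatives of the $h$ classes of forms.

\begin{prop}\label{eis}
We have
$$
S_n=\beta\sum_Q\sum_{v\in\BZ^2}\mu(Q(v))\,w(Q(v))\,L_{n-1}(2\beta Q(v))\exp(-\beta Q(v)).
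$$
\end{prop}

\begin{proof}
The function $f(x,y)=\kappa(x)\nu(y)\chi_R(N_{K/\BQ}(x+y\omega))$ is odd, and has period $DR$ in each variable. By Hecke \cite{He}, the value at $s=0$ of the continuation of
$$
\frac12\sum_{(x,y)\neq(0,0)}\frac{f(x,y)}{x+y\tau}\cdot\frac{(\operatorname{Im}\tau)^s}{|x+y\tau|^{2s}}
$$
is a holomorphic modular form $G(\tau)$ of weight $1$, with expansion
$$
G(\tau)=\text{constant}-\frac{2\pi i}{DR}\sum_{k,y\geq1}\hat f(k,y)\,\ee\Big(\frac{ky\tau}{DR}\Big),\qquad \hat f(k,y)=\sum_{x\bmod DR}f(x,y)\,\ee\Big(\frac{kx}{DR}\Big).
$$
We have $N_{K/\BQ}(x+y\omega)\equiv x^2+Dy^2/4\bmod R$. Writing $x=Rx_1+Dx_2$, we get
$$
\hat f(k,y)=i\sqrt D\,\kappa(Rk)\nu(y)\prod_{r\mid R}\ \sum_{x\in\BF_r}\chi_r\Big(x^2+\frac{y^2}{4D}\Big)\ee_r(kx).
$$
The inner sum equals $\sigma_r(ky)+r[r\mid k][r\mid y]$, and $\kappa(k)\nu(y)=\kappa(k)\nu(ky)$. Let $\rho(N)=\sum_{k\mid N}\kappa(k)$ be the number of ideals of norm $N$. If $d\mid R$, the sum of $\kappa(k)$ over the factorizations $N=ky$ with $d\mid k$ and $d\mid y$ is $\kappa(d)\rho(N)[d\mid N]$, because the primes dividing $d$ are inert. Since $\kappa(r)=-1$ for $r\mid R$, it follows that
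$$
\sum_{ky=N}\hat f(k,y)=i\sqrt D\,\nu(N)\rho(N)w(N).
$$
The total number of representations of $N\geq 1$ by the forms $Q$ is $2\rho(N)$. Therefore
\begin{equation}\label{G}
G(\tau)=\beta\sum_Q\sum_{v\in\BZ^2}\nu(Q(v))\,w(Q(v))\,\ee\Big(\frac{Q(v)\tau}{DR}\Big).
\end{equation}
The constant terms agree because both sides are modular forms of weight $1$ for a congruence subgroup.

Let $\partial$ be the operator $\frac{\partial}{\partial\tau}+\frac k{\tau-\ov\tau}$ from weight $k$ to weight $k+2$, and put $j=n-1$. In weight $1$, the operator $(\tau-\ov\tau)^j\partial^j/j!$ multiplies $\ee(x\tau)$ by $L_j(4\pi x\operatorname{Im}\tau)$. It multiplies the general term of the Eisenstein series by $\binom{s+j}{j}(x+y\ov\tau)^j/(x+y\tau)^j$. Apply it to \eqref{G}, and set $\tau=\omega$. The right side becomes the expression in the proposition. The left side becomes the value at $s=n$ of $\frac12\sum f(x,y)\ov\alpha^{2n-1}|\alpha|^{-2s}$, where $\alpha=x+y\omega$. This value is $S_n$, by Lemma \ref{eps}, the orthogonality of ideal class characters, and the invariance of $f$ under $\alpha\mapsto\ov\alpha$.
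\end{proof}

Give the space of functions $\BZ/R\BZ\to\BC$ its usual inner product. For $v=(k,l)\in(\BZ/R\BZ)^2$, define a unitary operator on it by
$$
U(v)\Phi(x)=\ee\big(-k(x+2^{-1}l)/R\big)\,\Phi(x+l),
$$
where $2^{-1}$ is the inverse of $2$ modulo $R$. Then $U(v)U(v')=\ee(2^{-1}(kl'-k'l)/R)\,U(v+v')$. The trace of $U(v)$ is zero for $v\neq0$, and the $U(v)$ form a basis of the space of all operators. The next lemma is the key to the paper.

\begin{lem}\label{weil}
For each form $Q$, there is a unique function $\Phi=\Phi_Q$ on $\BZ/R\BZ$ with $\Phi(0)=1$ and
\begin{equation}\label{coef}
\langle U(v)\Phi,\Phi\rangle=\frac{w(Q(v))}{w(0)}\langle\Phi,\Phi\rangle\qquad\text{for all }v.
\end{equation}
It is even, and its values are algebraic and integral at every prime above $2$.
\end{lem}

\begin{proof}
Since the $U(v)$ span all operators, \eqref{coef} determines a non-zero $\Phi$ up to a scalar. For existence, the Chinese remainder theorem reduces us to a single prime $r$, with $\ee_r$ in place of $\ee(\cdot/R)$. As $r$ is inert, $r\nmid a$. Identify $(k,l)$ with $k+l(b+\sqrt{-D})/2a\in\BF_{r^2}$, so that $Q(v)=av\ov v$. Put $\xi=1/(2\sqrt{-D})\in\BF_{r^2}$. The cyclic group $T=\BF_{r^2}^\times/\BF_r^\times$ is represented by $1$ and the elements $x+\xi$ with $x\in\BF_r$. Define
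$$
M(1)=1,\qquad M(x+\xi)=-\frac1r\sum_v\ee_r(xQ(v))U(v).
$$
Up to sign, this is the known formula for the Weil representation (see \cite{GH}). We check that $M$ is a representation of $T$. The coefficient of $U(v')$ in $M(x+\xi)M(x'+\xi)$ is
$$
r^{-2}\sum_v\ee_r\Big(a\big((x+x')v\ov v+x'v'\ov{v'}-\Tr((x'-\xi)v'\ov v)\big)\Big).
$$
If $x+x'=0$, this is $[v'=0]$, as required. Otherwise we complete the square, and use $\sum_v\ee_r(yv\ov v)=-r$ for $y\in\BF_r^\times$. We obtain $-r^{-1}\ee_r(x''Q(v'))$ with $x''=(xx'+\xi^2)/(x+x')$, and indeed $(x+\xi)(x'+\xi)=x''+\xi$ in $T$. The adjoint of $M(x+\xi)$ is $M(-x+\xi)$, so $M$ is unitary.

The orthogonal projector belonging to the quadratic character $t\mapsto\chi_r(t\ov t)$ of $T$ is therefore
$$
\Pi=\frac1{r+1}\sum_{t\in T}\chi_r(t\ov t)M(t)=\frac1{r(r+1)}\sum_v\big(r[v=0]-\sigma_r(Q(v))\big)U(v).
$$
Its trace is $1$, so its image is a line. Computing the trace of $U(v)\Pi$, and noting that $Q(v)=0$ only for $v=0$, we see that every $\Phi$ in this line satisfies \eqref{coef}.

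We now use $r\equiv1\bmod4$. The subgroup $T^2$ has odd order $(r+1)/2$, and $T=T^2\times\{1,\xi\}$. The definition gives $M(\xi)\Phi(x)=-\Phi(-x)$. Hence the image of $\Pi$ consists of even functions, and the characteristic function $\delta$ of $\{0\}$ satisfies
$$
\Pi\delta=\frac2{r+1}\sum_{t\in T^2}M(t)\delta .
$$
The values of this function are integral at all primes above $2$. Pairing $k$ with $-k$ gives
$$
(M(x+\xi)\delta)(0)=-\frac1r\sum_{k\in\BF_r}\ee_r(xak^2)\equiv1\bmod2 .
$$
As $T^2$ has odd order, $(\Pi\delta)(0)\equiv1\bmod 2$. We take $\Phi=\Pi\delta/(\Pi\delta)(0)$.
\end{proof}

Call $Q$ \emph{adapted} if $a$ and $c$ are both even when $D\equiv7\bmod8$, and both odd otherwise. On the non-zero vectors of $\BF_2^2$, a form takes the values $0,0,1$, or $1,1,1$, or $1,1,0$, according as $2$ is split, inert or ramified. Hence every class contains adapted forms. For adapted $Q$, put $\tau=\tau_Q=(b+\sqrt{-D})/2a$ and $Y=\operatorname{Im}\tau$, and define
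\begin{equation}\label{theta}
\vartheta_Q(z)=\exp\Big(\frac{\pi Rz^2}{2Y}\Big)\sum_{x\in\BZ+\iota/2}\Phi_Q(x)\,\ee\Big(\frac{x^2\tau}{2R}+xz+\frac{\iota x}2\Big).
\end{equation}
Here $\Phi_Q$ is evaluated through the map $\BZ[1/2]\to\BZ/R\BZ$. Note that $\vartheta_Q(-z)=(-1)^\iota\vartheta_Q(z)$.

\begin{thm}\label{squares}
For any set of adapted representatives $Q$, there are real numbers $C_Q>0$ such that
$$
S_n=\sum_QC_Q\,\big|\vartheta_Q^{(n-1)}(0)\big|^2 .
$$
In particular, if $S_n=0$, then $\vartheta_Q^{(n-1)}(0)=0$ for every adapted form $Q$.
\end{thm}

\begin{proof}
Write $\Phi=\Phi_Q$. In $\vartheta_Q(z)\ov{\vartheta_Q(z')}$, call the two summation variables $x+l$ and $x$, and put $y=x+l/2$. Leaving aside the two exponential factors in front of the sums, the general term is
$$
(-1)^{\iota l}\,\Phi(x+l)\ov{\Phi(x)}\,\exp\Big(-\frac{2\pi Y}R\Big(y^2+\frac{l^2}4\Big)\Big)\,\ee\Big(y\Big(\frac{l\operatorname{Re}\tau}R+z-\ov{z'}\Big)+\frac{l(z+\ov{z'})}2\Big).
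$$
Apply Poisson summation to each progression $y\in x_0+(\iota R+l)/2+R\BZ$, where $x_0\in\BZ/R\BZ$. The dual variable $k$ contributes the factor
$$
\ee\big(-k(x_0+(\iota R+l)/2)/R\big)=(-1)^{kl+\iota k}\,\ee\big(-k(x_0+2^{-1}l)/R\big).
$$
Evaluating the Gaussian integral, and writing $\lambda=k+l\tau$, we find that $\sqrt{2RY}\,\vartheta_Q(z)\ov{\vartheta_Q(z')}$ equals
$$
\sum_{k,l\in\BZ}(-1)^{kl+\iota(k+l)}\langle U(k,l)\Phi,\Phi\rangle\exp\Big(-\frac{\pi|\lambda|^2}{2RY}+\frac\pi Y\big(Rz\ov{z'}+\lambda\ov{z'}-\ov\lambda z\big)\Big).
$$
Here $\pi|\lambda|^2/2RY=\beta Q(k,l)$. Compare coefficients of $(z\ov{z'})^{n-1}$, and use \eqref{coef}. It follows that $|\vartheta_Q^{(n-1)}(0)|^2$ is a positive multiple of
\begin{equation}\label{kernel}
\sum_{v=(k,l)}(-1)^{kl+\iota(k+l)}\,w(Q(v))\,L_{n-1}(2\beta Q(v))\exp(-\beta Q(v)).
\end{equation}
If $D$ is odd, the sign in \eqref{kernel} is $(-1)^{Q(v)}$, and Proposition \ref{eis} finishes the proof.

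Let $D$ be even. Then $Q(k,l)$ is odd if $k+l$ is odd. It is $\equiv2\bmod4$ if $k$ and $l$ are odd, because $-D$ is a fundamental discriminant. Hence $2\mu(Q(k,l))=(-1)^{kl}+(-1)^{kl+k+l}$. The computation above is also valid with $1-\iota$ in place of $\iota$, and then the derivative of order $n-1$ at $0$ vanishes by parity. So only \eqref{kernel} contributes to Proposition \ref{eis}, and the theorem follows.
\end{proof}

\section{Theta values at the primes above 2}

We write $\ord$ for a valuation of $\ov\BQ$ above $2$, normalized by $\ord 2=1$.

\begin{prop}\label{weight2}
If $n=1$, then $\vartheta_Q(0)\neq0$ for every adapted form $Q$.
\end{prop}

\begin{proof}
Here $\iota=0$, so $2$ is split or ramified. Put $\tau'=R\tau_Q$ and $L=\BZ+\BZ\tau'$. The lattice $L$ is stable under $R\CO_K$, so its order has odd conductor. For $x\in\BQ$, let
$$
g_x=\eta(\tau')^{-1}\sum_{k\in\BZ}\ee\big((k+x)^2\tau'/2\big),
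$$
where $\eta$ is Dedekind's function. By Jacobi's triple product, $g_x$ is a root of unity times the value at $\tau'$ of the Siegel function of index $(x+\frac12,\frac12)$. Siegel functions are integral over $\BZ[j]$ \cite[Ch.~2, \S2]{KL}, so $g_x$ is an algebraic integer. Since $\Phi_Q$ is even and $g_{-x}=g_x$, we have
$$
\vartheta_Q(0)/\eta(\tau')=g_0+2\sum_{x=1}^{(R-1)/2}\Phi_Q(x)\,g_{x/R}.
$$
By Lemma \ref{weil}, it is enough to find one valuation with $\ord g_0<1$.

Suppose there is none, so that $2^{12}$ divides $X=g_0^{12}$. We recall two classical facts about Weber's functions. First, $(X-16)^3=j(L)X$. Second, $-X$ is one of the three numbers $\Delta(L')/\Delta(L)$, where $L'$ contains $L$ with index $2$, and these three are algebraic integers with product $-2^{12}$.

If $2$ is ramified, the first fact shows that $j(L)$ is a unit at the primes above $2$. This is impossible, because the reduction is supersingular and the only supersingular invariant in characteristic $2$ is $0$. If $2$ is split, the second fact shows that each of the three numbers is a unit or is divisible by $2^{12}$. This is also impossible, because $\Delta(\fp^{-1}L)/\Delta(L)$ generates $\fp^{12}$ \cite[Ch.~12, \S2]{La}.
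\end{proof}

\noindent Theorem \ref{main} now follows from Proposition \ref{weight2}, Theorem \ref{squares} and Lemma \ref{galois}.

\section{Higher weights when 2 does not split}

In this section $D\not\equiv7\bmod8$, and $d=d_K$. The following result gives Theorem \ref{higher} for these $D$.

\begin{thm}\label{ss}
If $d\mid m$, then $\vartheta_Q^{(n-1)}(0)\neq0$ for every adapted form $Q$.
\end{thm}

Fix $Q$, put $\tau=\tau_Q$, embed $\ov\BQ$ in $\BC_2$, and let $\msi$ be the ring of integers of $\BC_2$. Choose $\Omega$ so that $\Lambda=\Omega(\BZ+\BZ R\tau)$ is the period lattice of a generalized Weierstrass equation $E$ over $\ov\BQ\cap\msi$ with unit discriminant. We use Tate's notation $a_1$, $b_2=a_1^2+4a_2$, $b_4=a_1a_3+2a_4$. Write $X=\wp-b_2/12$ for the first coordinate on $E$, and $t$ for the usual parameter at the origin, so that $X\in t^{-2}\msi[[t]]^\times$. Let $G_{2k}=\sum_{0\neq\lambda\in\Lambda}\lambda^{-2k}$, with Hecke's regularization when $k=1$. Put
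$$
\varpi=2^{1/2}\quad(D\text{ even}),\qquad\varpi=2^{1/3}\quad(D\text{ odd}),\qquad \CB=\msi[[z/\varpi]].
$$

As $R$ is odd, the formal group of $E$ is isomorphic over $\msi$ to the Lubin--Tate group of $K_\fp$ with logarithm $\sum_{k\geq0}t^{(N\fp)^k}/\pi_\fp^k$, where $\pi_\fp$ is a uniformizer. It follows that $t\in z\CB^\times$. When $D$ is even, it also follows that $\ord t=1/2$ at the non-zero point killed by $\fp$, and that $\ord t=1/4$ at the other two points of order $2$. An element $\alpha\in R\CO_K$ acts on the formal group by the integral series $\alpha t+\frac12a_1(\alpha-\alpha^2)t^2+\cdots$. Hence
\begin{equation}\label{a1}
\ord a_1\geq1/2\quad(D\text{ even}),\qquad \ord a_1\geq1\quad(D\text{ odd}).
\end{equation}
Finally, for $0\neq\alpha\in R\CO_K$ we have the distribution relation $\alpha^2(\wp(\alpha z)+G_2)=\sum_{\alpha P=0}(\wp(z+P)+G_2)$. Its coefficients of $1$ and $z^2$ give
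\begin{equation}\label{dist}
\alpha(\alpha-\ov\alpha)G_2=\sum_{\alpha P=0,\,P\neq0}\wp(P),\qquad 6(\alpha^4-1)G_4=\sum_{\alpha P=0,\,P\neq0}\big(6X(P)^2+b_2X(P)+b_4\big).
\end{equation}
If $\alpha$ has odd norm, the $X(P)$ are integral, and the points $P$ and $-P$ contribute equal terms.

Grouping the terms of \eqref{theta} by their class modulo $R$, we write
$$
\vartheta_Q(z/R\Omega)=\sum_{x\bmod R}\Phi_Q(x)\,\theta_x(z).
$$
The function $\theta_0$ is a Jacobi theta function for $\Lambda$, multiplied by the exponential factor in \eqref{theta}. Its zeros are the points of $z_0+\Lambda$, where $z_0=0$ if $\iota=1$ and $z_0=\Omega(1+R\tau)/2$ if $\iota=0$, and it satisfies $-(\log\theta_0)''=\wp(z-z_0)+G_2$. Thus, for some $C\neq0$,
\begin{equation}\label{gamma}
\theta_0(z)=Cz^\iota\exp\Big(-\sum_{k\geq1}\frac{\gamma_kz^{2k}}{2k}\Big),\quad\text{where}\quad\wp(z-z_0)+G_2=\frac\iota{z^2}+\sum_{k\geq1}(2k-1)\gamma_kz^{2k-2}.
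\end{equation}
If $\iota=1$, then $\gamma_k=G_{2k}$. If $\iota=0$, then $D$ is even, and $z_0$ is the non-zero point killed by $\fp$, because $aR$ is odd and $a|1+R\tau|^2=Q(1,R)\equiv2\bmod 4$.

\begin{lem}\label{factor}
We have $\vartheta_Q(z/R\Omega)=\theta_0(z)F(z)$, where $F$ is an even power series in $1+2\varpi^{-1}\CB$.
\end{lem}

\begin{proof}
Let $0<x<R$, and put $f_x=\theta_x/\theta_0$. With $Z=z/\Omega$ and $\theta(Z)=\sum_{k\in\BZ+\iota/2}\ee(k^2R\tau/2+kZ+\iota k/2)$, we have
$$
f_x(z)=\pm\,\ee\Big(\frac{x^2\tau}{2R}+\frac{xZ}R\Big)\frac{\theta(Z+x\tau)}{\theta(Z)}.
$$
The quasi-periodicity of $\theta$ shows that $f_x^R$ is a function on $E$ with divisor $R(z_0-x\Omega\tau)-R(z_0)$, and that $\prod_{k=0}^{R-1}f_x(z+kx\Omega\tau)=\pm1$. This last identity forces $f_x^R$ to be defined over $\ov\BQ$, and to have neither a zero nor a pole along the special fibre.

Now $z_0$ lies in the formal group, with parameter $t_0$ say. The point $z_0-x\Omega\tau$ does not, since $x\Omega\tau$ is a non-zero point of odd order. Hence $(t-t_0)^Rf_x^R\in\msi[[t]]^\times$, and so $(t-t_0)f_x\in\msi[[t]]^\times$ because $R$ is odd. Therefore $f_x$ lies in $\varpi^{-1}\CB$ if $\iota=0$, and in $z^{-1}\CB$ if $\iota=1$. In both cases $f_x(z)+f_x(-z)\in2\varpi^{-1}\CB$. Since $f_{-x}(z)=f_x(-z)$, we have
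$$
F(z)=1+\sum_{x=1}^{(R-1)/2}\Phi_Q(x)\big(f_x(z)+f_x(-z)\big),
$$
and Lemma \ref{weil} completes the proof.
\end{proof}

\begin{lem}\label{val}
For $k\geq2$, we have $\ord\gamma_k\geq-2k\ord\varpi$. Moreover:
\begin{enumerate}
\item[(i)] if $8\mid D$, then $\ord\gamma_1=-3/2$;
\item[(ii)] if $4\,\|\,D$, then $\ord\gamma_1\geq0$ and $\ord\gamma_2=-2$;
\item[(iii)] if $D\equiv3\bmod8$, then $\ord\gamma_1\geq1$, $\ord\gamma_2\geq1$, $\ord\gamma_3=-2$, $\ord\gamma_4\geq2$ and $\ord\gamma_8\geq-13/3$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\iota=1$, the first assertion holds because $X\in z^{-2}\CB^\times$. When $D$ is even, let $e_1,e_2,e_3$ be the values of $\wp$ at the points of order $2$, with $e_1$ belonging to the point killed by $\fp$. The corresponding values of $X$ have valuations $-1,-1/2,-1/2$. So $p=(e_1-e_2)(e_1-e_3)$ has valuation $-2$, and $\wp-e_1\in z^{-2}\CB^\times$. The first assertion for $\iota=0$ now follows from
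\begin{equation}\label{half}
\wp(z-z_0)=e_1+p/(\wp(z)-e_1).
\end{equation}
The discriminant $16p^2(e_2-e_3)^2$ is a unit, so $\ord(e_2-e_3)=0$. Then $9e_1^2=(e_2-e_3)^2+4p$ gives $\ord e_1\geq0$. As $\gamma_1$ is $G_2$ or $G_2+e_1$, we may replace it by $G_2$ in (i) and (ii).

(i) The differentials $dz$ and $X\,dz$ form a basis of the integral de Rham cohomology of $E$. Put $s=G_2+b_2/12$. The differential $(X+s)dz$ is cohomologous to a multiple of $d\ov z$. Hence $\alpha=R\sqrt{-D}/2$, which has valuation $1/2$, acts by
$$
dz\mapsto\alpha\,dz,\qquad X\,dz\mapsto-\alpha X\,dz-2\alpha s\,dz .
$$
So $\ord s\geq-3/2$. If the inequality were strict, $\alpha$ would kill the first de Rham cohomology of the reduction of $E$, which is the Dieudonn\'e module of its $2$-torsion \cite{Od}. The reduction of $\alpha$ would then be divisible by $2$, whereas its degree is $\equiv2\bmod4$. Thus $\ord s=-3/2$, and $\ord G_2=-3/2$ by \eqref{a1}.

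(ii) Take $\alpha=R\sqrt{-D}/2$, whose norm is $\equiv1\bmod 4$. By \eqref{a1}, $\ord b_2\geq1$. So the first sum in \eqref{dist} has valuation at least $1$, and $\ord G_2\geq0$. If $\iota=0$, then $3\gamma_2=p$ by \eqref{half}. If $\iota=1$, then $15\gamma_2=15G_4=3e_1^2-p$. In both cases $\ord\gamma_2=-2$.

(iii) Here $\iota=1$. Choose $\alpha\in R\CO_K$ whose image generates $(\CO_K/2\CO_K)^\times$. Then $\alpha(\alpha-\ov\alpha)$ and $\alpha^4-1$ are units, and \eqref{a1} gives $\ord b_2\geq2$ and $\ord b_4\geq1$. By \eqref{dist}, $G_2$ and $G_4$ have valuation at least $1$. Since $(60G_4)^3-27(140G_6)^2$ is a unit, $\ord G_6=-2$. The usual recursion for the coefficients of $\wp$ gives
$$
7G_8=3G_4^2,\qquad 425G_{16}=66G_4G_{12}+90G_6G_{10}+49G_8^2 .
$$
The last two bounds follow, as $\ord G_{10}\geq-10/3$ and $\ord G_{12}\geq-4$ by the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ss}]
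Put $y=z^2/2^{s}$, where $s=5/2$, $2$ or $1$ according as $d=1$, $2$ or $3$. By \eqref{gamma} and Lemma \ref{factor}, we must show that $y^m$ has non-zero coefficient in
\begin{equation}\label{prod}
F\cdot\prod_{k\geq1}\exp(c_ky^k),\qquad c_k=-2^{sk}\gamma_k/2k .
\end{equation}
The series $\sum_k A_ky^k/\lfloor k/d\rfloor!$ with all $A_k\in\msi$ form a ring $\CA$. Those with all $\ord A_k>0$ form an ideal $\CM$, and $F\in1+\CM$ by Lemma \ref{factor}. We have $\exp(c_ky^k)\in1+\CM$ as soon as
\begin{equation}\label{small}
\ord c_k\geq1,\qquad\text{or}\qquad k\geq d\ \text{ and }\ \ord c_k+\ord(\lfloor k/d\rfloor!)>0 .
\end{equation}
In the first case this is because $\ord(j!)<j$ for $j\geq1$. In the second it is because $j!\,(l!)^j$ divides $(jl)!$ for $l\geq1$.

By Lemma \ref{val}, $c_d$ is a unit. We claim that \eqref{small} holds for all $k\neq d$. If $d=1$, then $\ord c_k\geq3k/2-1-\ord k>0$ for $k\geq2$. If $d=2$, then $\ord c_1\geq1$, and $\ord c_k\geq k-1-\ord k>0$ for $k\geq3$. If $d=3$, then $\ord c_k\geq1$ for $k=1,2,4$, and $\ord c_8+\ord(2!)\geq2/3$. For the remaining $k\geq5$,
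$$
\ord c_k+\ord(\lfloor k/3\rfloor!)\geq k/3-1-\ord k+\ord(\lfloor k/3\rfloor!)>0 .
$$
This proves the claim. Hence \eqref{prod} is congruent to $\exp(c_dy^d)\in\CA$ modulo $\CM$. When $d\mid m$, its coefficient of $y^m$ is therefore a unit divided by $(m/d)!$.
\end{proof}

\section{Higher weights when 2 splits}

Now let $D\equiv7\bmod8$ and $n-1=2m$. By Proposition \ref{weight2}, we may assume $m\geq1$. Fix an embedding $\ov\BQ\to\BC_2$ inducing $\fp$. The condition $d_K\mid m$ implies $e_K\leq4+\ord m$, so the next result completes the proof of Theorem \ref{higher}.

\begin{thm}\label{ordinary}
If $S_n=0$, then $e_K\geq5+\ord m$.
\end{thm}

We first recall what we need from Katz's theory. Let $\Gamma=\Gamma(R)\cap\Gamma_1(16)$. By an arithmetic form we mean a polynomial in the non-holomorphic Eisenstein series $E_2^*$, homogeneous for the weight, whose coefficients are modular forms for $\Gamma$ with algebraic Fourier coefficients, poles at the cusps being allowed. Its $q$-expansion is obtained by replacing $E_2^*$ by $E_2$. Let $z_*$ be a point of the upper half plane such that
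\begin{equation}\label{canonical}
\BZ+\BZ z_*\ \text{ is a fractional ideal of }K,\qquad \tfrac1{16}\BZ+\BZ z_*=\fp^{-4}(\BZ+\BZ z_*).
\end{equation}
The corresponding elliptic curve is ordinary, and its level $16$ structure lies in the formal group. Arithmetic forms define $2$-adic modular forms with the same $q$-expansions, and their $2$-adic and complex values at this curve agree up to powers of non-zero periods (see \cite[Chs.~IV, V, VIII]{Ka1} and \cite[\S\S2.4, 2.6]{Ka2}). The $q$-expansion principle therefore has the following consequence.

\begin{prop}[Katz]\label{katz}
Assume \eqref{canonical}. Let $F$ and $F'$ be arithmetic forms, with $F$ of weight $0$ and $F'(z_*)=0$. If every coefficient of the $q$-expansion of $F-F'$ has valuation at least $s$, then $\ord F(z_*)\geq s$.
\end{prop}

Let $\ell$ be the order of the class of $\fp^*$, so that $\fp^{*\ell}=u\CO_K$. Choose an odd integer $b$ with $(b+\sqrt{-D})/2\in\fp^{2\ell+2}$. Then $2^k\BZ+\BZ(b+\sqrt{-D})/2=\fp^k$ for $0\leq k\leq2\ell+2$. For $0\leq j\leq\ell$, let $Q_j$ be the form with first coefficient $2^{2(\ell-j)+1}$ and middle coefficient $b$. It is adapted. Put $\tau_j=\tau_{Q_j}=4^j\tau_0$, $z_j=\tau_j/2$ and $\Phi_j=\Phi_{Q_j}$. Then $z_j$ satisfies \eqref{canonical} for $j<\ell$, and
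\begin{equation}\label{lattices}
\BZ+\BZ\tau_\ell=u^2(\BZ+\BZ\tau_0).
\end{equation}
Since $Q_{j+1}(k,l)=Q_j(k/2,2l)$, the uniqueness in Lemma \ref{weil} gives $\Phi_{j+1}(x)=\Phi_j(2x)$. For any function $\Phi$ on $\BZ/R\BZ$, we have the weight $1/2$ theta series
$$
\Theta(\Phi,z)=\sum_{x\in\BZ}\Phi(x)\,\ee(x^2z/R).
$$
Note that $\Theta(\Phi_j,z_j)=\vartheta_{Q_j}(0)$, which is non-zero by Proposition \ref{weight2}.

\begin{lem}\label{cycle}
We have $\Theta(\Phi_\ell,z_\ell)=\zeta u^{-1}\Theta(\Phi_0,z_0)$ for some root of unity $\zeta$.
\end{lem}

\begin{proof}
By \eqref{lattices}, $\tau_\ell=\gamma\tau_0$ for some $\gamma=\left(\begin{smallmatrix}A&B\\C&E\end{smallmatrix}\right)\in\mathrm{SL}_2(\BZ)$ with $C\tau_0+E=u^{-2}$. Then $Q_\ell(k,l)=Q_0(Ek+Bl,Ck+Al)$. Both $Q_0$ and $Q_\ell$ are $\equiv kl\bmod 2$, so $\gamma$ lies in the group generated by $\tau\mapsto\tau+2$ and $\tau\mapsto-1/\tau$. For any element of this group there is a unitary operator $V$ such that
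$$
\Theta(\Phi,(\gamma\tau)/2)=(C\tau+E)^{1/2}\,\Theta(V\Phi,\tau/2),\qquad V^{-1}U(Ek+Bl,Ck+Al)V=U(k,l).
$$
Indeed, for the two generators one takes multiplication by $\ee(x^2/R)$, and an eighth root of unity times the unitary Fourier transform. In particular, $\det V$ is a root of unity.

The second identity shows that $V\Phi_\ell$ satisfies \eqref{coef} for $Q_0$, so $V\Phi_\ell=\zeta\Phi_0$ for some $\zeta\in\BC$. Thus $\zeta$ is an eigenvalue of the operator $\Phi\mapsto V(\Phi(2^\ell\,\cdot))$. This operator permutes the $U(v)$ by conjugation, so some power of it is a scalar. Its determinant is a root of unity, and hence so is $\zeta$. The first identity, at $\tau=\tau_0$, now gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ordinary}]
In weight $1/2$ we have
$$
\partial^m\ee(xz)=\ee(xz)\sum_{k=0}^m\binom mk\frac{\Gamma(m+\frac12)}{\Gamma(k+\frac12)}\frac{(2\pi ix)^k}{(z-\ov z)^{m-k}} .
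$$
Comparison with the Taylor expansion of \eqref{theta} gives $\vartheta_{Q_j}^{(2m)}(0)=(2\pi iR)^m\,\partial^m\Theta(\Phi_j,z_j)$. As $S_n=0$, all these numbers vanish by Theorem \ref{squares}. Fix $j<\ell$, and put
$$
g(z)=\Theta(\Phi_j,z)-\Theta(\Phi_{j+1},4z)=2\sum_{x>0,\ x\text{ odd}}\Phi_j(x)\,\ee(x^2z/R).
$$
Since $4z_j=z_{j+1}$, we have $\partial^mg(z_j)=0$.

The series $\Theta_0(z)=\sum_{x\in\BZ}\ee(Rx^2z)$ has no zeros in the upper half plane. On $\Gamma$, the theta series $g$ and $\Theta(\Phi_j,\cdot)$ have the same multiplier as $\Theta_0$. Hence $F=g/\Theta_0$ and $F'=(R/2\pi i)^m(\partial^mg)/\Theta_0$ are arithmetic forms of weights $0$ and $2m$. The $q$-expansion of $F-F'$ is
$$
2\,\Theta_0^{-1}\sum_{x>0,\ x\text{ odd}}(1-x^{2m})\,\Phi_j(x)\,\ee(x^2z/R),
$$
and $\ord(1-x^{2m})\geq3+\ord m$ for odd $x$. By Lemma \ref{weil} and Proposition \ref{katz}, $\ord F(z_j)\geq4+\ord m$. Also $\Theta(\Phi_j,\cdot)/\Theta_0$ has $q$-expansion $\equiv1\bmod2$, so its value at $z_j$ is a unit by the same proposition. Therefore
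$$
\ord\Big(\frac{\Theta(\Phi_{j+1},z_{j+1})}{\Theta(\Phi_j,z_j)}-1\Big)\geq4+\ord m .
$$
Multiplying these ratios for $0\leq j<\ell$, and using Lemma \ref{cycle}, we get $\ord(u-\zeta)\geq4+\ord m$. But $u\in\BZ_2^\times$ is $\equiv\pm1\bmod4$, and this forces $\zeta=\pm1$. Hence $\ord(u^2-1)\geq5+\ord m$.
\end{proof}

\begin{lem}\label{dK}
If $D$ is a prime $\equiv7\bmod16$, then $e_K=3$, and so $d_K=1$.
\end{lem}

\begin{proof}
Here $\ell$ is odd. Write $u=(x+y\sqrt{-D})/2$, so that $x$ and $y$ are odd and $x^2+Dy^2=2^{\ell+2}$. If $\ell=1$, then $D=7$ and $u^2-1$ generates $\fp^3$. Let $\ell\geq3$. Since $2$ is a square modulo each prime factor of $y$, we have $y^2\equiv1\bmod16$, and so $x^2\equiv9\bmod16$. As $u=x-\ov u\equiv x\bmod\fp^3$, we get $u^2\equiv9\bmod\fp^4$.
\end{proof}

\medskip

Finally, here are the numerical examples promised in the introduction. For $D=7$, the Gross curve is $y^2=x^3+21x^2+112x$. Its twist $Ny^2=x^3+21x^2+112x$ contains the point $(4,4)$ when $N=53$, and the point $(47/9,142/27)$ when $N=47$. Both points have infinite order. Indeed, they give points of the original curve whose fields of definition ramify at the good prime $N$, so a finite order would be divisible by $N$, contrary to Mazur's theorem. By Coates--Wiles \cite{CW}, both central values vanish, although both root numbers are $+1$. The prime $53$ is $\equiv1\bmod4$ but splits in $K$, and the prime $47$ is inert but $\equiv3\bmod 4$. So both conditions defining $\fR$ are needed.

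For $D=11$, the Gross curve is $y^2+y=x^3-x^2-7x+10$. Replacing $x$ by $11x+4$ and $2y+1$ by $11y$ turns it into $y^2=44x^3+44x^2+12x+1$. Take $R=949=13\cdot73$, which lies in $\fR$. The twist
$$
949y^2=44x^3+44x^2+12x+1
$$
contains the points
$$
P_1=\Big(-\frac3{13},\frac1{169}\Big),\qquad P_2=\Big(-\frac{141}{949},\frac{6137}{949^2}\Big).
$$
It has no rational point of order $2$, since the cubic has no root modulo $3$. The cubic has the root $x_7=2$ modulo $7$, and the root $x_{29}=-8$ modulo $29$. For $p=7$ and $p=29$, the Legendre symbol of $44\cdot949(x-x_p)$ modulo $p$ defines the usual descent homomorphism from the group of rational points to $\{\pm1\}$. For $p=7$ it sends $P_1$ to $+1$ and $P_2$ to $-1$, and for $p=29$ it sends $P_1$ to $-1$. Hence the rank over $\BQ$ is at least $2$. By Gross--Zagier \cite{GZ} and Kolyvagin \cite{Ko}, the zero of $L(\phi_{949},s)$ at $s=1$ is not simple. As $W(\phi_{949})=-1$, it has order at least $3$. So Theorem \ref{main} has no counterpart for the central derivative which is valid for all $K$.

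\end{document}
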